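# Stein's lemma, spurious local minima, and the degrees of freedom of nonconvex least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein's lemma identifies the degrees of freedom of an estimator with its expected divergence. For nonconvex least squares this identity is sometimes true and sometimes false, and it has mostly been checked one estimator at a time. We give a general answer. For every penalized least squares estimator, the degrees of freedom exceed the expected divergence by the density at zero of one statistic, the quadratic growth constant of the objective. For least squares over an arbitrary closed set, Stein's lemma holds if and only if the problem has no spurious local minimum for any data. Otherwise no unbiased estimate of the degrees of freedom exists. We then study low rank estimation from linear measurements. For matrices with at least four rows and columns, the only injective designs for which Stein's lemma holds at every rank are those of reduced rank regression, up to a change of coordinates.

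## 1 Introduction

Suppose $y\sim N(\mu,\tau^2I_N)$. The degrees of freedom of an estimator $\hat\mu$ are
$$df(\hat\mu)=\tau^{-2}\,\mathbb E\langle\hat\mu(y),\,y-\mu\rangle .$$
Its risk equals $\mathbb E\|y-\hat\mu\|^2+2\tau^2df(\hat\mu)-N\tau^2$, so an unbiased estimate of $df$ yields an unbiased estimate of the risk. For weakly differentiable $\hat\mu$,$$df(\hat\mu)=\mathbb E[\nabla\cdot\hat\mu(y)]\tag{1.1}$$
by Stein (1981). We say that *Stein's lemma holds* for $\hat\mu$ if (1.1) is true for all $\mu$ and $\tau$, with the divergence computed pointwise.

This paper concerns the estimators
$$\hat\mu(y)\in\arg\min_x L_y(x),\qquad L_y(x)=\tfrac12\|y-x\|^2+\theta P(x),\tag{1.2}$$
where $\theta>0$ and $P:\mathbb R^N\to[0,\infty]$ is lower semicontinuous and somewhere finite. A closed constraint set $K$ corresponds to $P=0$ on $K$ and $P=\infty$ elsewhere. Regression with design $X$ and penalty $p(\beta)$ corresponds to the lower semicontinuous hull of $x\mapsto\inf\{p(\beta):X\beta=x\}$.

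Convex penalties give Lipschitz estimators, for which (1.1) is valid (Candès et al., 2013; Vaiter et al., 2017). The nonconvex case is less predictable. Mazumder and Weng (2019) and Hansen (2018) proved (1.1) for the truncated SVD, although it is discontinuous. Mazumder and Weng extended this to reduced rank regression, and showed that rank and bridge penalties require an extra term. Their arguments use closed forms in terms of singular values, which general linear measurements do not provide.

The closest general results are the following. Hansen and Sokol (2014) showed that, for projection onto a closed set, the error in (1.1) is the integral of a nonnegative singular measure. They also gave a sufficient condition for it to vanish. Tibshirani (2015) and Mikkelsen and Hansen (2018) expressed the error through boundary terms for certain piecewise Lipschitz estimators. Other approaches change the target, by raising the noise level (Oliveira et al., 2021) or smoothing the estimator (Yang et al., 2026). To our knowledge, the models for which (1.1) holds have not been characterized.

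The contributions are as follows.

(i) We give a formula for $df$ that holds for every estimator (1.2). The term missed by the divergence is the rate at which the fit changes when the residual and the penalty are slightly inflated.

(ii) We prove that Stein's lemma, the existence of an unbiased estimate of $df$, and the absence of spurious local minima are equivalent. No regularity of the model is assumed.

(iii) For rank constrained estimators, we classify the injective designs for which Stein's lemma holds along the whole rank path. At each fixed rank we settle multi-task regression, heteroscedastic noise, Gaussian measurements and a class of missing data patterns.

Sections 2, 3 and 4 present these results in order. Section 5 lists what remains open, and the proofs are in the appendix.

### 1.1 Notations

A prime denotes transposition, and $\sigma_1\ge\sigma_2\ge\cdots$ are singular values. The set of real $m\times n$ matrices of rank at most $r$ is $\mathcal V_r$. Local minimizers are understood to have finite objective value. A closed set $K$ is *benign* if, for every $y$, every local minimizer of $\|y-x\|$ over $x\in K$ is global. The bias of the divergence is
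$$b(\mu,\tau)=df(\hat\mu)-\mathbb E[\nabla\cdot\hat\mu].$$

## 2 Computing the Degrees of Freedom of Penalized Least Squares Estimators

Define the *growth constant* of the objective at its minimizer by
$$\kappa(y)=\inf_{x\ne\hat\mu(y)}\frac{2\,[L_y(x)-L_y(\hat\mu(y))]}{\|x-\hat\mu(y)\|^2}.$$
Completing the square gives another description. For $0<s<1$,
$$\kappa(y)\ge s\iff\hat\mu(y)\text{ solves (1.2) with data }\hat\mu+\frac{y-\hat\mu}{1-s}\text{ and parameter }\frac{\theta}{1-s}.\tag{2.1}$$
The event $\{\kappa<s\}$ can therefore be checked with one additional fit.

**Theorem 1.** *Every estimator (1.2) is differentiable almost everywhere and has integrable divergence. For all $\mu$ and $\tau$,*
$$df(\hat\mu)=\mathbb E[\nabla\cdot\hat\mu(y)]+\lim_{s\downarrow0}\frac{\mathbb P(\kappa(y)<s)}{s}.\tag{2.2}$$

Thus the bias of $\nabla\cdot\hat\mu+s^{-1}\mathbf 1(\kappa<s)$ tends to zero with $s$, for any penalty and any design. The proof changes variables along the residual direction. This idea also underlies the Steiner formula of Hug et al. (2004) and the formula of Cavalletti and Mondino (2020) for the Laplacian of a distance function.

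Three examples illustrate (2.2).

- If $P$ is convex, then $\kappa\ge1$ and the limit is zero.
- For the rank $r$ truncated SVD, (2.1) gives $\kappa=1-\sigma_{r+1}/\sigma_r$. Stein's lemma holds because singular values repel each other.
- For the penalty $\theta\,\mathrm{rank}(M)$, put $t=\sqrt{2\theta}$. By (2.1), $\kappa<s$ exactly when a singular value lies in $(t\sqrt{1-s},\,t/\sqrt{1-s})$. The limit is $t\sum_if_{\sigma_i}(t)$, where $f_{\sigma_i}$ is the density of $\sigma_i$. This is the extra term in Corollary 3 of Mazumder and Weng (2019).

## 3 The Validity of Stein's Lemma

### 3.1 A necessary and sufficient condition

**Theorem 2.** *Fix $\theta_0\in(0,\infty]$. The following statements are equivalent.*

*(a) For every $\theta<\theta_0$ and every $y$, each local minimizer of $L_y$ is global.*

*(b) For every $\theta<\theta_0$, Stein's lemma holds.*

*(c) For every $\theta<\theta_0$, identity (1.1) holds for at least one pair $(\mu,\tau)$.*

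*(d) For every $\theta<\theta_0$, and a given $\tau$, some statistic is unbiased for $df(\hat\mu)$ at all $\mu\in\mathbb R^N$.*

*If (a) fails, there is an open interval of values of $\theta$ for which no unbiased estimate exists, $b(\mu,\tau)>0$ everywhere, and $\sup_\mu b(\mu,\tau)\to\infty$ as $\tau\to0$.*

A constraint does not depend on $\theta$, which gives the following special case.

**Corollary 3.** *Let $\hat\mu$ be the least squares estimator over a nonempty closed set $K\subset\mathbb R^N$. Then*
$$\text{Stein's lemma holds}\iff df\text{ has an unbiased estimate}\iff K\text{ is benign}.$$
*If $K$ is a cone that is not benign, then $\sup_\mu b(\mu,\tau)=\infty$ for each $\tau$.*

The last assertion holds because, for a cone, $b$ depends only on $\mu/\tau$. It complements the observation of Janson et al. (2015) that $df$ itself can be unbounded for nonconvex models.

For compact submanifolds, being benign is the spherical two-piece property of Banchoff (1970); see Cecil and Ryan (1985). The condition concerns all data $y$. It is therefore stronger than the landscape results of Bhojanapalli et al. (2016) and Ge et al. (2016), which concern data close to the model.

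### 3.2 Rank constraints, subset selection and bridge penalties

The set $\mathcal V_r$ is benign in the Frobenius norm (Baldi and Hornik, 1989). The argument is short. A local minimizer $M$ of rank below $r$ must equal the data $Y$. One of rank $r$ is a partial sum of an SVD of $Y$. If it retains $\sigma_i$ and omits $\sigma_j>\sigma_i$, then rotating the retained singular vectors toward the omitted ones increases $\langle Y,M\rangle$ without changing $\|M\|_F$.

Corollary 3 therefore recovers the validity of Stein's lemma for the truncated SVD and for reduced rank regression. Several related estimators behave in the opposite way, whatever the design.

**Corollary 4.** *For the following estimators, $b>0$ everywhere and $df$ has no unbiased estimate:*

*(i) best subset selection of size $k$, for any design $X$ with $1\le k<\operatorname{rank}X$;*

*(ii) least squares with penalty $\theta\sum_i|\beta_i|^q$ or $\theta\sum_i\sigma_i(M)^q$, for any nonzero design, $\theta>0$ and $0\le q<1$, where $0^0=0$.*

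## 4 Degrees of Freedom in Low Rank Estimation from Linear Measurements

Let $y=\mathcal A(M^*)+\epsilon$, where $\mathcal A:\mathbb R^{m\times n}\to\mathbb R^N$ is linear and $\epsilon\sim N(0,\tau^2I_N)$. For $1\le r<\min(m,n)$, the rank $r$ fit is the nearest point to $y$ in the closure $K_r$ of $\mathcal A(\mathcal V_r)$.

The component of $y$ orthogonal to the range of $\mathcal A$ is ancillary and does not affect the fit. We may thus apply Corollary 3 within that range. Whenever Stein's lemma fails, the divergence is biased at every $M^*$, including low rank ones, and no statistic is unbiased for $df$ over all $M^*\in\mathbb R^{m\times n}$.

### 4.1 Injective designs

Let $Q(M)=\|\mathcal A(M)\|^2$, and let $Q^{-1}$ be the quadratic form of $(\mathcal A^*\mathcal A)^{-1}$. We say that a form $Q$ *factorizes* if $Q(uv')=A(u)B(v)$ for quadratic forms $A$ and $B$.

**Theorem 5.** *Let $\mathcal A$ be injective and $m\ge n\ge2$.*

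*(i) Stein's lemma holds at rank $1$ if and only if $Q$ factorizes.*

*(ii) It holds at rank $n-1$ if and only if $Q^{-1}$ factorizes.*

*(iii) If $n\ge4$, it holds at every rank if and only if*
$$Q(M)=\|AMB\|_F^2\quad\text{for some invertible matrices }A,B.\tag{4.1}$$

Under (4.1), the problem is reduced rank regression for the parameter $MB$. So among injective designs, reduced rank regression is exactly the setting in which an unbiased risk estimate is available for every candidate rank.

The conditions in (i) and (ii) are weaker than (4.1), because $2\times2$ minors vanish on rank one matrices. For instance, $\|M\|_F^2+M_{11}M_{22}-M_{12}M_{21}$ factorizes.

It is known that (4.1) reduces to an SVD (Manton et al., 2003), and that other weights can create spurious minima (Srebro and Jaakkola, 2003). Theorem 5(iii) shows that every other positive definite weight creates them at some rank.

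### 4.2 Multi-task, incomplete and compressive designs

**Theorem 6.** *Fix $1\le r<\min(m,n)$.*

*(i) Suppose column $j$ of $M^*$ is observed through its own design $X_j$, of full column rank. Stein's lemma holds at rank $r$ if and only if the matrices $X_j'X_j$ are proportional to one another.*

*(ii) In matrix completion, it fails at rank $r$ if some $(r+2)\times(r+2)$ submatrix has exactly one unobserved entry.*

*(iii) If $\mathcal A$ has i.i.d. Gaussian entries and $N>r(m+n-r)$, it fails at rank $r$ almost surely.*

Part (i) includes weighted least squares with known entrywise noise variances. There Stein's lemma holds exactly when the matrix of variances has rank one. Part (ii) applies with probability tending to one when $r$ and the sampling rate in $(0,1)$ are fixed and $m,n\to\infty$.

### 4.3 The size of the bias

The bias in these examples is unbounded over $M^*$, by Corollary 3. It is nevertheless negligible when the design is well conditioned and the signal clearly has rank $r$.

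**Proposition 7.** *Suppose $\frac12\|M\|_F^2\le\|\mathcal A(M)\|^2\le2\|M\|_F^2$ on $\mathcal V_{2r}$. There are absolute constants $c,C>0$ such that, if $M^*$ has rank $r$ and $\sigma_r(M^*)\ge C\tau\sqrt{r(m+n)}$, then*
$$0\le b\le4(N+1)\exp\{-c\,\sigma_r(M^*)^2/\tau^2\}.$$

## 5 Conclusion

Whether the degrees of freedom of a least squares estimator can be estimated without bias is determined by its optimization landscape. When they cannot, formula (2.2) identifies the missing term.

Two classification questions remain open. We have not described all injective designs that are valid at a single rank $2\le r\le n-2$, although Lemmas 3 and 4 below give an explicit necessary condition. We have also not treated completion patterns that contain no submatrix as in Theorem 6(ii).

## 6 Appendix

Sections 6.1–6.4 prove the results of Sections 2 and 3. Sections 6.5–6.8 prove those of Section 4.

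### 6.1 A useful lemma

Put $g(x)=\frac12\|x\|^2+\theta P(x)$ and $\psi(y)=\sup_x\{\langle y,x\rangle-g(x)\}$. Solutions of (1.2) exist, have norm at most $C(1+\|y\|)$, and are subgradients of the finite convex function $\psi$. The solution set is upper semicontinuous in $(y,\theta)$.

We use Alexandrov's theorem (Evans and Gariepy, 2015, Chapter 6; Rockafellar and Wets, 1998, Theorem 13.51). At almost every $y$, the function $\psi$ has a second order Taylor expansion with Hessian $H(y)\succeq0$, the solution is unique, and $\hat\mu=\nabla\psi$ has derivative $H(y)$. Call such points *regular*. Moreover, the distributional Laplacian is
$$\Delta\psi=\operatorname{tr}H\,dy+\nu,$$
where $\nu\ge0$ is a singular measure.

Let $\varphi$ be the density of $y$. Integration by parts gives, as in Hansen and Sokol (2014),
$$df(\hat\mu)=\int\varphi\,d(\Delta\psi),\qquad b(\mu,\tau)=\int\varphi\,d\nu.\tag{6.1}$$
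The distributional Hessian is positive semidefinite, so it is dominated by its trace. Hence $\nu=0$ implies $\hat\mu\in W^{1,1}_{\rm loc}$.

**Lemma 1.** *Let $y$ be regular and $s>0$. If $s\|H(y)\|_{\rm op}<1$, then $\hat\mu(y)$ is a local minimizer of $L_y(x)-\frac s2\|x-\hat\mu(y)\|^2$. Moreover, $\kappa(y)>0$.*

*Proof.* Choose $c$ with $\|H\|_{\rm op}<c<1/s$. For small $h$,
$$L_y(x)-L_y(\hat\mu)=g(x)-\langle y,x\rangle+\psi(y)\ge\langle h,x\rangle-\psi(y+h)+\psi(y)\ge\langle h,x-\hat\mu\rangle-\tfrac c2\|h\|^2 .$$
Taking $h=(x-\hat\mu)/c$ proves the first claim.

It also bounds the ratio defining $\kappa$ away from zero near $\hat\mu$. On compact sets avoiding $\hat\mu$, the same follows from uniqueness and lower semicontinuity. At infinity it follows from $P\ge0$. ∎

### 6.2 Proof of Theorem 1

For $0<s<1$, let $A_s=\{\kappa\ge s\}$. This set is closed, and by Lemma 1 it increases to a set of full measure as $s\downarrow0$. Adding the growth inequalities at two points $y,z\in A_s$ gives
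$$s\|\hat\mu(y)-\hat\mu(z)\|^2\le\langle y-z,\hat\mu(y)-\hat\mu(z)\rangle.\tag{6.2}$$
Thus $\hat\mu$ is $1/s$-Lipschitz on $A_s$, and $0\preceq H\preceq I/s$ almost everywhere on $A_s$.

*Integrability.* By (6.2), the map $y\mapsto y+\hat\mu(y)$ is injective on $A_s$. It has linear growth. Applying the area formula and letting $s\downarrow0$ gives
$$\int_{\|y\|\le R}\det(I+H)\,dy\le C(1+R)^N.\tag{6.3}$$
In particular, $\mathbb E\operatorname{tr}H<\infty$.

*An exact identity.* Consider $\Phi_s(y)=y-s\hat\mu(y)$ on $A_s$. Expanding squares shows that $y\in A_s$ and $\Phi_s(y)=z$ if and only if $y=z+sx$ for some minimizer $x$ of
$$g(x)-\tfrac s2\|x\|^2-\langle z,x\rangle .$$
This is again a problem of type (1.2). It has a solution for every $z$, and exactly one for almost every $z$. The area formula therefore gives
$$\int_{A_s}\varphi(\Phi_s(y))\det(I-sH(y))\,dy=1,$$
that is,
$$\mathbb E\Big[\mathbf 1_{A_s}\exp\Big\{\frac{s\langle\hat\mu,y-\mu\rangle}{\tau^2}-\frac{s^2\|\hat\mu\|^2}{2\tau^2}\Big\}\det(I-sH)\Big]=1.\tag{6.4}$$

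*Expansion.* We have $|\det(I-sH)-1+s\operatorname{tr}H|\le s^2\det(I+H)$. Hence the product of the exponential and the determinant in (6.4) equals
$$1+s\big(\tau^{-2}\langle\hat\mu,y-\mu\rangle-\operatorname{tr}H\big)$$
up to an error of at most $Cs^2(1+\|y\|)^4e^{Cs(1+\|y\|^2)}\det(I+H)$. By (6.3), this error has expectation $O(s^2)$. Consequently,
$$\frac{\mathbb P(\kappa<s)}s=\mathbb E\big[\mathbf 1_{A_s}\big(\tau^{-2}\langle\hat\mu,y-\mu\rangle-\operatorname{tr}H\big)\big]+O(s).$$
Dominated convergence gives (2.2). ∎

### 6.3 Proof of Theorem 2

*Step 1: a fixed $\theta$.* By (6.1), $b$ vanishes everywhere if $\nu=0$ and is positive everywhere otherwise.

Suppose $T(y)$ is unbiased for $df$. Then $\Delta\psi-T\,dy$ integrates every translate of $\varphi$ to zero. Uniqueness of Laplace transforms gives $\Delta\psi=T\,dy$, so $\nu=0$.

Suppose instead that $\sup_\mu b\le C$ along a sequence $\tau\to0$. Then $\nu$ is at most $C$ times Lebesgue measure, and again $\nu=0$.

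It remains to show that (a) implies $\nu=0$ for all $\theta<\theta_0$, and that otherwise $\nu\neq0$ on an interval of such $\theta$.

*Step 2: (a) holds.* Take $s$ so small that $\theta/(1-s)<\theta_0$. Let $y$ be regular with $\|H\|_{\rm op}<1/s$. By Lemma 1, $\hat\mu(y)$ is a local minimizer of the inflated problem in (2.1). By (a) it is global, so $\kappa(y)\ge s$. Therefore
$$\mathbb P(\kappa<s)\le\mathbb P(\|H\|_{\rm op}\ge1/s)\le s\,\mathbb E\big[\operatorname{tr}H\;\mathbf 1(\|H\|_{\rm op}\ge1/s)\big]=o(s).$$
Theorem 1 gives $b=0$.

*Step 3: (a) fails.* Suppose $x_0$ minimizes $L_y$ on the closed ball of radius $\rho$ about $x_0$, but not globally. For $0<t\le1$, let $L^t$ be the objective with data $y_t=x_0+t(y-x_0)$ and parameter $t\theta$. Then
$$L^t(x)-L^t(x_0)=t\,[L_y(x)-L_y(x_0)]+\tfrac{1-t}2\|x-x_0\|^2.\tag{6.5}$$
For $t<1$, the point $x_0$ is thus the unique minimizer on that ball. Since $L_y\ge0$, it is a global minimizer for small $t$.

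Dividing (6.5) by $t$ shows that $x_0$ is global exactly on an interval $(0,t_*]$ with $t_*<1$, and is the unique solution for $t<t_*$. A limit of solutions as $t\downarrow t_*$ gives a second solution $x_1$ at $t_*$, with $\|x_1-x_0\|\ge\rho$.

Put $O=\{\|x-x_0\|<\rho/4\}$ and $O'=\{\|x-x_0\|>3\rho/4\}$. By upper semicontinuity, there is an open ball $B$ about $y_{t_*}$ on which all solutions lie in $O\cup O'$, for all parameters near $t_*\theta$.

Choose $z=y_{t_*}+\varepsilon(x_1-x_0)\in B$ with $\varepsilon>0$. At parameter $t_*\theta$, monotonicity of $\partial\psi$ shows that each solution $x$ for $z$ satisfies $\langle x-x_1,x_1-x_0\rangle\ge0$. Hence $x\in O'$.

Now take any $t<t_*$ sufficiently close to $t_*$. At parameter $t\theta$, the solutions lie in $O'$ near $z$ and in $O$ near $y_t\in B$. If $\nu=0$, then $\hat\mu\in W^{1,1}(B)$. Compose $\hat\mu$ with a smooth Lipschitz function equal to $0$ on $O$ and $1$ on $O'$. The result is a nonconstant Sobolev function on $B$ taking only the values $0$ and $1$, which is impossible. ∎

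### 6.4 Proof of Corollary 4

(i) The model $K$ is a finite union of subspaces, and is not itself a subspace. Take a maximal member $E$, a point $x\in E$ lying in no other maximal member, and $x_1\in K\setminus E$. For $y=x+t\Pi_{E^\perp}x_1$, the point $x$ is a local minimizer. For large $t$, the point $x_1$ is closer to $y$. So $K$ is not benign.

(ii) The induced penalty is homogeneous of degree $q$ and satisfies $P(x)\ge c\|x\|^q$ for $x\ne0$. Hence $0$ is a local minimizer for every $y$. It is not global for large $y$ along a direction on which $P$ is finite. Theorem 2 gives $\nu\ne0$ for some $\theta$, and rescaling gives it for every $\theta$. ∎

### 6.5 Three lemmas on benign sets

**Lemma 2.** *(a) If $K$ is benign and $\Pi$ is an orthogonal projection with $\Pi K\subset K$, then $\Pi K$ is benign.*

*(b) A nonempty Painlevé–Kuratowski limit of benign sets is benign.*

*(c) No point has exactly two nearest points in a benign set.*

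*Proof.* (a) We may take $y$ in the range of $\Pi$. Since $\|y-x\|\ge\|y-\Pi x\|$, a local minimizer on $\Pi K$ is also one on $K$.

(b) Suppose $K_j\to K$, and let $x$ be a local but not global minimizer on $K$. Move $y$ slightly toward $x$. By (6.5), $x$ becomes the unique minimizer on $K\cap B$, for a closed ball $B$ about $x$, and it remains nonglobal. Minimizers on $K_j\cap B$ converge to $x$. For large $j$ they are local but not global minimizers on $K_j$.

(c) Move $y$ slightly toward one of the two points. That point becomes the unique solution, while a local minimizer persists near the other. ∎

For a positive definite form $Q$, we say that $Q$ is *benign at rank $r$* if $\mathcal V_r$ is benign in the norm $Q^{1/2}$. Equivalently, for every linear functional $Y$, each local minimizer of $Q(M)-2Y(M)$ on $\mathcal V_r$ is global. We also write $Q(\cdot,\cdot)$ for the associated bilinear form, and $U\otimes V=\operatorname{span}\{uv':u\in U,\ v\in V\}$.

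**Lemma 3.** *Let $Q$ be benign at rank $r$. For any subspaces $U$ and $V$ of dimensions $m-r+1$ and $n-r+1$, the form $(Q^{-1}|_{U\otimes V})^{-1}$ is benign at rank one.*

*Proof.* Choose coordinates in which $U\otimes V$ is the lower right block, and let $E=\operatorname{diag}(I_{r-1},0)$. For bounded $X$ and large $t$,
$$\operatorname{rank}(tE+X)\le r\iff\operatorname{rank}\big(X_{22}-X_{21}(tI+X_{11})^{-1}X_{12}\big)\le1.\tag{6.6}$$
Thus $\mathcal V_r-tE$ converges to $\{X:\operatorname{rank}X_{22}\le1\}$, which is benign by Lemma 2(b).

Apply Lemma 2(a) to the $Q$-orthogonal projection with kernel $\{X_{22}=0\}$. The induced form on $X_{22}$ is a Schur complement of $Q$. It equals the inverse of the lower right block of $Q^{-1}$. ∎

**Lemma 4.** *$Q$ is benign at rank one if and only if it factorizes.*

*Proof.* If $Q$ factorizes, it agrees on $\mathcal V_1$ with a form (4.1). It is then benign by Section 3.2.

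Conversely, let $Q$ be benign at rank one, and write $f(u,v)=Q(uv')$. Fix $u,v$ with $f(u,v)=1$, and define the complementary subspaces
$$U_0=\{a:Q(av',uv')=0\},\qquad V_0=\{b:Q(ub',uv')=0\}.$$
For $a\in U_0$ and $b\in V_0$, put $\delta(a,b)=Q(uv',ab')+Q(av',ub')$. Fix $a_0\in U_0$ and $b_0\in V_0$ with $f(a_0,v)=f(u,b_0)=1$.

For $|c|<1$, define a linear functional by $Y(uv')=1$, $Y(av')=Y(ub')=0$, and
$$Y(ab')=\delta(a,b)+c\,Q(av',a_0v')\,Q(ub',ub_0').$$
Rank one matrices near $uv'$ have the form $M=t(u+a)(v+b)'$. Up to third order terms,
$$Q(M)-2Y(M)+1=(t-1)^2+f(a,v)+f(u,b)-2c\,Q(av',a_0v')\,Q(ub',ub_0').$$
The right side is positive definite by the Cauchy–Schwarz inequality. So $uv'$ is a local minimizer, hence a global one. Minimizing over scalar multiples gives $Y(M)^2\le Q(M)$ on $\mathcal V_1$.

Write $\delta=\delta(a_0,b_0)$, $p=Q(a_0v',a_0b_0')$, $q=Q(ub_0',a_0b_0')$ and $e=f(a_0,b_0)$. Then
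$$f(u+xa_0,\,v+zb_0)=1+x^2+z^2+2\delta xz+2px^2z+2qxz^2+ex^2z^2.\tag{6.7}$$
Letting $c\to\pm1$ shows that (6.7) is at least $(1+(\delta\pm1)xz)^2$. Taking $z=\pm x$ gives
$$2(q\pm p)x^3+\big(e-(\delta\pm1)^2\big)x^4\ge0\quad\text{for all }x.$$
Hence $p=q=0$ and $e\ge(1+|\delta|)^2$. In particular,
$$f(u,v)f(a_0,b_0)\ge f(a_0,v)f(u,b_0).$$

Because $p=0$, the same argument applies at the base point $a_0v'$, with $u$ in place of $a_0$ and a rescaling of $b_0$. It gives the reverse inequality. Therefore $e=1$ and $\delta=0$, and (6.7) equals $(1+x^2)(1+z^2)$.

Since $a_0$ and $b_0$ were arbitrary, homogeneity and continuity give $f(\tilde u,\tilde v)=f(\tilde u,v)f(u,\tilde v)$ for all $\tilde u,\tilde v$. ∎

### 6.6 Proof of Theorem 5

By Corollary 3 we must decide when $Q$ is benign. Part (i) is Lemma 4.

For a positive definite form $G$, define $m\times m$ blocks by $x'G_{bv}z=G(xb',zv')$. Then $G$ factorizes exactly when the diagonal blocks $G_{bb}$ are proportional to one another. In that case, linear changes of the row and column coordinates give
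$$G_{bv}=\langle b,v\rangle I+C_{bv},\tag{6.8}$$
where $C_{bv}$ is skew-symmetric, and is bilinear and alternating in $(b,v)$.

With two columns, (6.8) gives $(G^{-1})_{bb}=(I-C'C)^{-1}$ for every unit $b$, where $C=C_{e_1e_2}$. Thus:

$(*)$ *A form on matrices with two columns factorizes if and only if its inverse does.*

From now on, $G=Q^{-1}$.

*Part (ii).* Suppose $Q$ is benign at rank $n-1$. By Lemmas 3 and 4 and $(*)$, the form $G$ factorizes on $U\otimes V$ whenever $\dim U=m-n+2$ and $\dim V=2$. Hence $G(uv')G(ab')=G(ub')G(av')$ for all $u,a,v,b$, so $G$ factorizes.

Conversely, suppose $G(uv')=A(u)B(v)$. The set $\mathcal V_{n-1}$ is the union of the subspaces $E_v=\{M:Mv=0\}$. The squared $Q$-distance from a matrix $Z$ to $E_v$ is
$$\max_{u\ne0}\frac{(u'Zv)^2}{G(uv')}=\frac{A^{-1}(Zv)}{B(v)}.$$
A local minimizer lying in $E_v$ is the projection of $Z$ onto $E_v$. This projection is continuous in $v$, so $v$ locally minimizes the displayed Rayleigh quotient. Local minimizers of a Rayleigh quotient are global.

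*Part (iii).* Condition (4.1) is sufficient by Section 3.2. For necessity, suppose $Q$ is benign at ranks $n-1$ and $n-2$. By (ii), we may put $G$ in the form (6.8). It suffices to prove $C=0$.

For orthonormal $b,v$, the matrix $C_{bv}$ depends only on the oriented plane $\xi$ that they span. Denote it by $C_\xi$. Positive definiteness gives $\|C_\xi\|_{\rm op}<1$.

Fix $U$ of dimension $k=m-n+3$, and note that $3\le k\le m-1$. Let $C_\xi^U$ be the compression of $C_\xi$ to $U$, and put $\Sigma_\xi=I-(C_\xi^U)'C_\xi^U$. We claim that the matrices $\Sigma_\xi$ are proportional to one another.

Let $V$ be three-dimensional and $F=G|_{U\otimes V}$. By Lemmas 3 and 4, $F^{-1}$ factorizes. So does its restriction to the two columns orthogonal to a unit vector $v\in V$. By $(*)$, the inverse of that restriction factorizes too.

This inverse is the Schur complement of $F$ with respect to column $v$. Its diagonal block at a unit vector $b\perp v$ is $\Sigma_\xi$, where $\xi$ is spanned by $b$ and $v$. Thus planes that share a line have proportional $\Sigma_\xi$. Any two planes share a line with some third plane, which proves the claim.

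Suppose now that $\gamma=\max_\xi\|C_\xi\|_{\rm op}>0$, with the maximum attained at $\xi_0$. Choose orthonormal $a_1,a_2$ with $C_{\xi_0}a_1=\gamma a_2$ and $C_{\xi_0}a_2=-\gamma a_1$. Let $z$ be any unit vector orthogonal to both. Then $C_{\xi_0}z$ is orthogonal to $a_1,a_2,z$. Since $3\le k\le m-1$, we can choose $U$ containing $a_1,a_2,z$ and orthogonal to $C_{\xi_0}z$.

Write $\Sigma_\xi=\rho\,\Sigma_{\xi_0}$ for this $U$. Evaluating at $z$ and at $a_1$ gives
$$1-\|C_\xi^Uz\|^2=\rho,\qquad1-\|C_\xi^Ua_1\|^2=\rho(1-\gamma^2).$$
The first equation implies $\rho\le1$. The second, with the maximality of $\gamma$, implies $\rho\ge1$. Hence $C_\xi^Uz=0$ and $\|C_\xi^Ua_1\|=\gamma$.

By skew-symmetry, $C_\xi a_1$ is orthogonal to $a_1$ and to every such $z$. Therefore $C_\xi a_1=\pm\gamma a_2$ for every $\xi$. But the oriented planes in $\mathbb R^n$ form a connected set, and reversing orientation changes the sign of $C_\xi$. This contradiction shows that $C=0$. ∎

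### 6.7 Proof of Theorem 6

*Part (i).* If the matrices $X_j'X_j$ are proportional, then (4.1) holds.

Conversely, suppose $K_r$ is benign. Setting all but $r+1$ columns to zero is an orthogonal projection in data space that maps $K_r$ into itself. By Lemma 2(a), the problem for those $r+1$ columns is benign. By Theorem 5(ii), its dual form factorizes, so its diagonal blocks $(X_j'X_j)^{-1}$ are proportional. Any two columns can be included among the $r+1$.

*Part (ii).* By Lemma 2(a), we may restrict to the given submatrix. Place the missing entry in the lower right $3\times3$ block. The other blocks in (6.6) are fully observed. So (6.6) and Lemma 2 reduce the problem to rank one for the pattern
$$\begin{pmatrix}*&b'\\a&X\end{pmatrix},\qquad a,b\in\mathbb R^2,\quad X\in\mathbb R^{2\times2}.$$

The closed model is the union, over unit vectors $u,v\in\mathbb R^2$, of the subspaces
$$\{(a,b,X):a\in\mathbb Ru,\ b\in\mathbb Rv,\ X\in\mathbb Ruv'\}.$$
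Take the data $(e_1,e_2,I)$, and let $u,v$ have angles $\alpha,\beta$. The squared norm of the projection onto this subspace is
$$\cos^2\alpha+\sin^2\beta+\cos^2(\alpha-\beta)=\tfrac94-\tfrac14\big|e^{2i\alpha}-1-e^{2i\beta}\big|^2.$$
Modulo $\pi$, its only maximizers are $(\alpha,\beta)=\pm(\pi/6,\pi/3)$. They give two distinct fits, so Lemma 2(c) shows that the model is not benign.

*Part (iii).* Put $d=r(m+n-r)$. For almost every $\mathcal A$, the restriction of $\mathcal A$ to the rank $r$ manifold is an immersion at almost every point. The set $K_r$ is then semialgebraic of dimension $d$, and is a smooth $d$-manifold outside a subset of smaller dimension (Bochnak et al., 1998).

By Fubini's theorem, we can therefore fix a rank $r$ matrix $M$ with the following property. Almost surely, $\mathcal A$ is injective on the tangent space $T$ at $M$, and $K_r$ coincides near $\mathcal A(M)$ with the image of a small neighborhood of $M$ in $\mathcal V_r$.

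Parametrize that neighborhood by
$$M+X+N_2(X)+N_3(X)+O(\|X\|^4),\qquad X\in T,$$
where $N_j$ is homogeneous of degree $j$ with values in $T^\perp$. In coordinates where $M=\operatorname{diag}(S,0)$, we have $N_2(X)=X_{21}S^{-1}X_{12}$.

Since $N>d$, we can choose a unit vector $z\perp\mathcal A(T)$ that depends only on $\mathcal A|_T$. Let $\ell=\langle z,\mathcal A(\cdot)\rangle$. For $y=\mathcal A(M)+tz$, the objective minus its value at $M$ is
$$\big[\tfrac12\|\mathcal AX\|^2-t\,\ell(N_2(X))\big]+\big[\langle\mathcal AX,\mathcal AN_2(X)\rangle-t\,\ell(N_3(X))\big]+O(\|X\|^4).$$
Almost surely, $\ell\circ N_2$ takes both signs. So there is a largest $t_*>0$ for which the first bracket is positive semidefinite. It has a null vector $X_*\neq0$, and $N_2(X_*)\ne0$.

For $0\le t<t_*$, the point $\mathcal A(M)$ is a local minimizer. If $K_r$ is benign, it is global, and it remains global at $t_*$ by continuity. The cubic term must then vanish along $X_*$:
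$$\langle\mathcal AX_*,\mathcal AN_2(X_*)\rangle=t_*\,\ell(N_3(X_*)).$$
This is the Dupin condition familiar from taut submanifolds (Cecil and Ryan, 1985).

Condition on $\mathcal A|_T$ and $\ell$, which determine $t_*$, $X_*$ and the right side. The left side is a nondegenerate Gaussian variable, because $\mathcal AX_*$ is nonzero and orthogonal to $z$, and $N_2(X_*)$ is a nonzero element of $T^\perp$. The equality therefore has probability zero. ∎

### 6.8 Proof of Proposition 7

Put $\sigma=\sigma_r(M^*)$ and $\mu=\mathcal A(M^*)$. Define the 1-Lipschitz function
$$w(y)=\sup\{\langle y-\mu,\mathcal AD\rangle:D\in\mathcal V_{2r},\ \|\mathcal AD\|\le1\}.$$
The least squares solution satisfies $\|\mathcal A(\hat M-M^*)\|\le2w$. With $R=\mathcal A^*(y-\mathcal A\hat M)$, it follows that
$$\|\hat M-M^*\|_F\le3w,\qquad\|R\|_{\rm op}\le3\sqrt2\,w .$$

On the open set $\Omega=\{w<\sigma/30\}$ we thus have $\sigma_r(\hat M)\ge6\|R\|_{\rm op}$, and $\hat M$ has rank $r$. By stationarity, $R$ is orthogonal to the row and column spaces of $\hat M$. So $\hat M$ is a best rank $r$ Frobenius approximation of $\hat M+6R$.

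For $M\in\mathcal V_r$ and $D=M-\hat M$, this gives
$$\langle R,D\rangle\le\tfrac1{12}\|D\|_F^2\le\tfrac16\|\mathcal AD\|^2.$$
Hence $\kappa\ge2/3$ on $\Omega$. By (6.2), $\hat\mu$ is Lipschitz there, so $\nu(\Omega)=0$.

Let $\chi=\min\{1,(60w/\sigma-1)_+\}$. It equals one outside $\Omega$, and is $1/\tau$-Lipschitz when $C$ is large. Integrate by parts and use $\|\hat\mu-\mu\|\le2\|y-\mu\|$ and the Cauchy–Schwarz inequality:
$$b\le\int\chi\varphi\,d(\Delta\psi)=\mathbb E\Big[\frac{\chi\,\langle\hat\mu-\mu,y-\mu\rangle}{\tau^2}-\langle\nabla\chi,\hat\mu-\mu\rangle\Big]\le4(N+1)\,\mathbb P(w\ge\sigma/60)^{1/2}.$$

Finally, $w\le2\sqrt r\,\|\mathcal A^*\epsilon\|_{\rm op}$. A covering argument over pairs of unit vectors gives $\mathbb E\|\mathcal A^*\epsilon\|_{\rm op}\le C'\tau\sqrt{m+n}$. Gaussian concentration of $w$ completes the proof. ∎
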